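\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\onto}{\twoheadrightarrow}

\title{Equivariant partitions and the complexity of\\ monotone graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that deciding a non-trivial monotone property of graphs on $n$ vertices requires at least $(9/25-o(1))n^2$ edge queries in the worst case. This improves the bound $(1/3-o(1))n^2$ obtained by Scheidweiler and Triesch in 2013; Karp's conjecture predicts $\binom n2$. The proof describes fixed points in terms of equivariant partitions of the vertex set, and compares the constraints coming from partitions with two, four, and five blocks.
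\end{abstract}

\section{Introduction}

Suppose that a graph on $n$ vertices is hidden from us, and that we may ask, one pair of vertices at a time, whether the pair is an edge. For a property $f$ of graphs, let $D(f)$ be the number of questions that the best strategy needs, in the worst case, to decide whether the graph has the property. For example, if $f$ is the property of having at least one edge, then $D(f)=\binom n2$, since every answer before the last may be negative.

Karp's conjecture asserts that $D(f)=\binom n2$ for every non-trivial property that is \emph{monotone}, meaning preserved by the addition of edges; see \cite{Rosenberg,BBL}. Kahn, Saks, and Sturtevant \cite{KSS} proved it when $n$ is a prime power, by applying a fixed point theorem of Oliver \cite{Oliver} to a simplicial complex associated to $f$. Their method also applies to various special classes of properties \cite{CKS,BBKN}. A recent account of the conjecture and of its randomized analogue can be found in \cite{Sun}.

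For arbitrary $n$ and arbitrary $f$, progress is measured by the largest constant $c$ for which $D(f)\geq (c-o(1))n^2$ is known. The existence of some $c>0$ was the Aanderaa--Rosenberg conjecture, and Karp's conjecture would give $c=1/2$. Table \ref{tab:history} lists the earlier values; to our knowledge, the last of them has not been improved since.

\begin{table}[h!]
\centering
\begin{tabular}{l||c|c}
 & Year & Constant \\
\hline\hline
Rivest and Vuillemin \cite{RV} & 1976 & $1/16$ \\
Kleitman and Kwiatkowski \cite{KK} & 1980 & $1/9$ \\
Kahn, Saks, and Sturtevant \cite{KSS} & 1984 & $1/4$ \\
Korneffel and Triesch \cite{KT} & 2010 & $8/25$ \\
Scheidweiler and Triesch \cite{ST} & 2013 & $1/3$ \\
\hline
\end{tabular}
\caption{Lower bounds for general $n$}
\label{tab:history}
\end{table}

Our main result raises the constant to $9/25$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
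Every non-trivial monotone property $f$ of graphs on $n$ vertices satisfies
\[ D(f)\geq \frac{9}{25}\,n^2-O(n^{1.525}), \]
where the implied constant is absolute.
\end{theorem}

The proportion of pairs that must be examined thus goes up from $2/3$ to $18/25$. We do not prove Karp's conjecture, or its asymptotic form $c=1/2$.

Our point of view resembles that in the work of Bergner, Bonventre, Calle, Chan, and Sarazola on equivariant partition complexes \cite{BBCCS}. They treat partitions as surjections, and describe the fixed points of a partition complex through equivariant quotients of the underlying set. We use a similar description for graphs, although no theorem of \cite{BBCCS} is needed in the proofs. A surjection $\pi\colon V\onto \mathbf k=\{1,\dots,k\}$ from the vertex set turns $f$ into a function $f_\pi$ of graphs on $\mathbf k$. If $D(f)$ is small and the block sizes are suitable, then a fixed point argument forces certain alternating sums of values of $f_\pi$ to vanish.

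With three blocks of nearly equal size there are about $n^2/3$ pairs joining different blocks, so to pass the constant $1/3$ in this way we need at least four blocks. Four blocks, however, give no immediate contradiction. The partition complex of $\mathbf 4$ is a wedge of six circles, and the resulting constraint says that $f_\pi$ holds on exactly six of the twelve paths through $\mathbf 4$. Our main observation is that we can tell \emph{which} six, provided that three blocks have the same size and the fourth is larger. This information determines $f_\pi$ on most trees for a partition with five blocks, and a weighted count then gives a contradiction.

Before carrying out this plan, we must know that $f_\pi$ fails on disconnected graphs. Fixed point arguments give this directly when one side of the disconnection has prime size, but we need it for other sizes as well. In the following statement, a property is \emph{reduced} if it fails on all graphs with an isolated vertex and holds on all graphs with a dominating vertex. The general case of Theorem \ref{thm:intro} follows easily from the reduced one.

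\begin{theorem}[Proposition \ref{prop:cuts}]
Let $n$ be large and let $f$ be a reduced monotone property with $D(f)\leq 0.365\,n^2$. If $0.19\,n\leq a\leq 0.41\,n$, then $f$ fails on the disjoint union of two cliques of sizes $a$ and $n-a$, and holds on its complement.
\end{theorem}

The topological method and the reduction to reduced properties are due to \cite{KSS}, and the bounds in \cite{KT,ST} refine that method. Lemmas \ref{lem:orbits}, \ref{lem:primeblock}, and \ref{lem:primecut} and Proposition \ref{prop:quotient} are standard applications of it, for which we claim no novelty. The new steps are Propositions \ref{prop:cuts}, \ref{prop:path}, and \ref{prop:reducedbound}.

\subsection*{Outline of the paper}
Section \ref{sec:review} fixes our conventions on graph properties, and Section \ref{sec:background} recalls the results on fixed points that we need. In Section \ref{sec:partitions} we define the quotient of a property along a partition. We study disconnected graphs in Section \ref{sec:cuts} and paths in Section \ref{sec:paths}, and we prove Theorem \ref{thm:intro} in Section \ref{sec:five}. Appendix \ref{app:sizes} contains a sieve argument used to choose block sizes.

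\section{A review of graph properties}\label{sec:review}

Throughout, $V$ is a set with $n$ elements. We identify a graph on $V$ with its set of edges, so that $\abs{\Gamma}$ is the number of edges of $\Gamma$, and we write $\overline{\Gamma}$ for the complement. For disjoint subsets $A,B\subseteq V$, we let $K_A$ be the set of pairs inside $A$, and $K_{A,B}$ the set of pairs with one element in each. A vertex is \emph{dominating} if it is adjacent to all the others.

\begin{definition}
A \emph{monotone property} is a function $f$ from graphs on $V$ to $\{0,1\}$ that is invariant under permutations of $V$ and satisfies $f(\Gamma)\leq f(\Gamma')$ whenever $\Gamma\subseteq\Gamma'$. It is \emph{non-trivial} if it is not constant. We write $D(f)$ for the least depth of a decision tree computing $f$, and use the same notation for any Boolean function.
\end{definition}

Fixing the values of some variables cannot increase $D$. The \emph{dual} of $f$ is the monotone property
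\[ f^*(\Gamma)=1-f(\overline{\Gamma}), \]
which satisfies $D(f^*)=D(f)$.

\begin{definition}
A monotone property $f$ is \emph{reduced} if $f(\Gamma)=0$ whenever $\Gamma$ has an isolated vertex, and $f(\Gamma)=1$ whenever $\Gamma$ has a dominating vertex. It is \emph{economical} if it is reduced and $D(f)\leq 0.365\,n^2$.
\end{definition}

Both conditions are preserved by duality. The next observation, from \cite{KSS}, explains why reduced properties are the ones that matter.

\begin{lemma}\label{lem:reduce}
If a non-trivial monotone property $f$ on $n\geq 3$ vertices is not reduced, then there is a non-trivial monotone property $f'$ on $n-1$ vertices with $D(f')\leq D(f)$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f^*$ if necessary, we may assume that $f$ holds on some graph with an isolated vertex $v$. Let $f'$ be the restriction of $f$ to the graphs in which $v$ is isolated. Then $f'(\varnothing)=0$ and $f'(K_{V\setminus\{v\}})=1$.
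\end{proof}

From now on, $n$ is assumed to be larger than a suitable absolute constant. We use the following result on the distribution of primes. The prime number theorem would suffice if we were content with the error term $o(n^2)$.

\begin{theorem}[\cite{BHP}]\label{thm:BHP}
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{theorem}

\section{Background on fixed points}\label{sec:background}

Let $g$ be an increasing Boolean function on the subsets of a finite set $R$. The subsets on which $g$ vanishes form a simplicial complex $\Delta_g$.

\begin{theorem}[\cite{KSS}]\label{thm:KSS}\hfill
\begin{enumerate}[(a)]
\item If $g$ is not constant and $D(g)<\abs{R}$, then $\Delta_g$ is collapsible, and in particular acyclic over $\mathbb Z$.
\item If $f$ is a non-trivial monotone property on $m$ vertices and $m$ is a prime power, then $D(f)=\binom m2$.
\end{enumerate}
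\end{theorem}

\begin{theorem}[\cite{Oliver}]\label{thm:Oliver}
Let $H$ be a finite group having a normal subgroup $P$ of prime power order such that $H/P$ is cyclic. If $H$ acts simplicially on a finite complex that is acyclic over $\mathbb Z$, then the space of fixed points has Euler characteristic $1$.
\end{theorem}

We only use Theorems \ref{thm:KSS}(a) and \ref{thm:Oliver} through the following consequence.

\begin{lemma}\label{lem:orbits}
Let $f$ be a monotone property, and let $H$ be a group of permutations of $V$ as in Theorem \ref{thm:Oliver}. Let $O_1,\dots,O_m$ be distinct orbits of $H$ on pairs with $\sum_i\abs{O_i}>D(f)$, and let $\Gamma_0$ be an $H$-invariant graph disjoint from all of them. Then
\[ \sum_{S\subseteq\{1,\dots,m\}}(-1)^{\abs S}\,f\Bigl(\Gamma_0\cup\bigcup_{i\in S}O_i\Bigr)=0. \]
\end{lemma}

\begin{proof}
Put $R=\bigcup_i O_i$ and $g(X)=f(\Gamma_0\cup X)$ for $X\subseteq R$. Since $m\geq1$, there is nothing to prove if $g$ is constant. Otherwise $D(g)\leq D(f)<\abs R$, so $\Delta_g$ is acyclic. It is also $H$-invariant, so its fixed points have Euler characteristic $1$.

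A point of $\Delta_g$ is fixed exactly when its barycentric coordinates are constant on orbits. The fixed points therefore form a simplicial complex whose faces are the sets $S$ with $g(\bigcup_{i\in S}O_i)=0$. It follows that $(-1)^{\abs S}$ sums to zero over these sets, the empty set included. Since it also sums to zero over all subsets of $\{1,\dots,m\}$, the result follows.
\end{proof}

\section{Quotients along equivariant partitions}\label{sec:partitions}

As in \cite{BBCCS}, we regard a partition of $V$ as a surjection $\pi\colon V\onto\mathbf k$. We write $X_i=\pi^{-1}(i)$ for its blocks and $x_i=\abs{X_i}$ for their sizes.

\begin{definition}
The \emph{blow-up} of a graph $\Gamma$ on $\mathbf k$ along $\pi$ is the graph
\[ \pi^*\Gamma=\bigcup_{i\in\mathbf k}K_{X_i}\ \cup\ \bigcup_{ij\in\Gamma}K_{X_i,X_j} \]
on $V$. The \emph{quotient} of a monotone property $f$ is the function $f_\pi(\Gamma)=f(\pi^*\Gamma)$, and the \emph{weight} of $\Gamma$ is $w(\Gamma)=\sum_{ij\in\Gamma}x_ix_j$.
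\end{definition}

The function $f_\pi$ is increasing. It is invariant under permutations of $\mathbf k$ that preserve the block sizes, but in general not under others. Since the complement of $\pi^*\Gamma$ is contained in $\pi^*\overline\Gamma$, quotients interact with duality as follows:
\begin{equation}\label{eq:dual}
(f^*)_\pi(\overline\Gamma)=0\quad\Longrightarrow\quad f_\pi(\Gamma)=1.
\end{equation}

\begin{example}\label{ex:paths}
Let $L(x_1,x_2,x_3,x_4)$ denote the blow-up of the path $1,2,3,4$ along a partition with the indicated block sizes. A vertex of $X_1$ has all its neighbors in $X_1\cup X_2$, so moving it into $X_2$ can only add edges. Up to isomorphism, we thus have
\begin{equation}\label{eq:move}
L(x_1,x_2,x_3,x_4)\subseteq L(x_1-t,x_2+t,x_3,x_4)\qquad\text{for }0\leq t<x_1.
\end{equation}
This inclusion is what allows us to compare quotients along different partitions.
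\end{example}

Every partition is the orbit map of an action of $\prod_i\mathbb Z/x_i$. We single out the partitions for which Theorem \ref{thm:Oliver} applies to this group.

\begin{definition}
A partition is \emph{admissible} if there is a prime $\ell$ such that $\gcd(x_i,x_j)$ is a power of $\ell$, possibly $1$, for all $i\neq j$.
\end{definition}

\begin{proposition}\label{prop:quotient}
Let $f$ be a monotone property and $\pi\colon V\onto\mathbf k$ an admissible partition. If $R$ and $\Gamma_0$ are disjoint graphs on $\mathbf k$ with $w(R)>D(f)$, then
\[ \sum_{S\subseteq R}(-1)^{\abs S}f_\pi(\Gamma_0\cup S)=0. \]
\end{proposition}

\begin{proof}
Let $H=\prod_i\mathbb Z/x_i$, with the $i$-th factor permuting $X_i$ cyclically and fixing the other blocks pointwise. The quotient of $H$ by its Sylow $\ell$-subgroup is a product of cyclic groups of pairwise coprime orders, and so is cyclic. Each $K_{X_i,X_j}$ is a single orbit, and $\pi^*\Gamma_0$ is invariant. Now apply Lemma \ref{lem:orbits}.
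\end{proof}

We will twice apply this proposition with $k=4$, and so we record the relevant facts about graphs on four vertices.

\begin{example}\label{ex:four}
There are $16$, $15$, $6$, and $1$ connected graphs on $\mathbf 4$ with $3$, $4$, $5$, and $6$ edges, respectively. Hence
\begin{equation}\label{eq:six}
\sum_{\Gamma\text{ connected}}(-1)^{\abs\Gamma}=-6.
\end{equation}
This number is the reduced Euler characteristic of the partition complex of $\mathbf 4$, the wedge of six circles that is described in \cite[\S 7]{BBCCS}. The connected graphs with no dominating vertex are the twelve paths and the three $4$-cycles. The paths are the only connected graphs whose complement is also connected.
\end{example}

\section{Disconnected graphs}\label{sec:cuts}

In this section we determine the values of an economical property on unions of two cliques. We first treat the case in which the larger clique has prime size, and then remove this restriction.

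\subsection{Cliques of prime size}

On a block of prime size, the pairs inside the block can also be made into a single orbit.

\begin{lemma}\label{lem:primeblock}
Let $f$ be a monotone property and write $V=A\amalg B\amalg T$, where $A$ is non-empty, $T$ may be empty, and $q=\abs B$ is prime. Let $\Gamma_0$ be a graph that is disjoint from $K_B\cup K_{A,B}$ and invariant under all permutations of $A$ and of $B$. If $\binom q2+q\abs A>D(f)$, then
\[ f(\Gamma_0)+f(\Gamma_0\cup K_B\cup K_{A,B})=f(\Gamma_0\cup K_B)+f(\Gamma_0\cup K_{A,B}). \]
\end{lemma}

\begin{proof}
Identify $B$ with $\mathbb F_q$, and let $P$ be its group of translations, acting trivially on $A\cup T$. Let $\sigma$ act on $B$ as multiplication by a primitive root, on $A$ as a single cycle, and on $T$ trivially. Then $P$ is normal in $H=\langle P,\sigma\rangle$, with cyclic quotient. The group $H$ is doubly transitive on $B$, so $K_B$ is an orbit. Since $\sigma$ is transitive on $A$, while $P$ fixes $A$ and is transitive on $B$, the set $K_{A,B}$ is also an orbit. Now apply Lemma \ref{lem:orbits}.
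\end{proof}

\begin{lemma}\label{lem:primecut}
Let $f$ be economical and write $V=A\amalg B$, where $q=\abs B$ is a prime with $0.55\,n\leq q<n$. Then $f(K_A\cup K_B)=0$ and $f(K_{A,B})=1$.
\end{lemma}

\begin{proof}
We have $\binom q2+q\abs A=\binom n2-\binom{n-q}2>0.39\,n^2$, so Lemma \ref{lem:primeblock} applies with $T=\varnothing$ and $\Gamma_0=K_A$. The graph $K_A$ has an isolated vertex, while $K_A\cup K_{A,B}$ and $K_V$ have dominating vertices. The identity therefore reads $0+1=f(K_A\cup K_B)+1$, which proves the first claim. The second is the first applied to $f^*$.
\end{proof}

\subsection{Cliques of other sizes}

The conclusion of Lemma \ref{lem:primecut} does not pass to other sizes by monotonicity alone.

\begin{example}
Let $n$ be even, and let $f$ be the property that every component has an even number of vertices. Then $f$ is monotone and reduced, and it satisfies the conclusion of Lemma \ref{lem:primecut}. However, $f(K_A\cup K_B)=1$ whenever $\abs A$ and $\abs B$ are even.
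\end{example}

We rule out such behavior for economical properties by showing that it would make $f$ hold on too many paths.

\begin{proposition}\label{prop:cuts}
Let $f$ be economical, and let $A\subseteq V$ have size $a$ with $0.19\,n\leq a\leq0.41\,n$. Then $f(K_A\cup K_{V\setminus A})=0$ and $f(K_{A,V\setminus A})=1$.
\end{proposition}

\begin{proof}
By duality it suffices to prove the first claim. Suppose instead that $f(K_A\cup K_{V\setminus A})=1$.

We first find a smaller graph on which $f$ holds. Write $V\setminus A=B\amalg T$, where $q=\abs B$ is prime and $\abs T\leq0.01\,n$, and put
\[ \Lambda=K_A\cup K_T\cup K_{T,B}. \]
Since $q+a\geq0.99\,n$ and $a\leq 0.41\,n$, we have
\[ \tbinom q2+qa=\tfrac12\bigl((q+a)^2-a^2-q\bigr)>0.4\,n^2, \]
so Lemma \ref{lem:primeblock} applies with $\Gamma_0=\Lambda$. By assumption, $f$ holds on $\Lambda\cup K_B$, and hence on $\Lambda\cup K_B\cup K_{A,B}$. It also holds on $\Lambda\cup K_{A,B}$, by Lemma \ref{lem:primecut}, because this graph contains $K_{B,V\setminus B}$ and $q\geq0.58\,n$. We conclude that $f(\Lambda)=1$.

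Next, we observe that
\begin{equation}\label{eq:embed}
f\bigl(L(y_1,y_2,y_3,y_4)\bigr)=1\qquad\text{if }y_1\leq a\leq y_1+y_2\text{ and }y_3\geq0.01\,n.
\end{equation}
Indeed, call the blocks $Y_1,\dots,Y_4$, and relabel the vertices so that $Y_1\subseteq A\subseteq Y_1\cup Y_2$ and $T\subseteq Y_3$. Then $A$ and $T$ are cliques. The remaining vertices lie in $Y_2\cup Y_3\cup Y_4$, and so are adjacent to all of $T$. Thus the blow-up contains a copy of $\Lambda$.

By Lemma \ref{lem:sieve}, there is an admissible partition $\pi\colon V\onto\mathbf 4$ with
\[ x_1,x_2\in[0.184\,n,\,0.186\,n],\qquad x_3,x_4\in[0.314\,n,\,0.316\,n], \]
and with $n-x_1$, $n-x_2$, and $n-x_3$ prime. The complete graph on $\mathbf 4$ has weight
\[ \tfrac12\Bigl(n^2-\sum_ix_i^2\Bigr)\geq\bigl(\tfrac12-0.186^2-0.316^2\bigr)n^2>0.365\,n^2, \]
so Proposition \ref{prop:quotient} gives
\begin{equation}\label{eq:foursum}
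\sum_\Gamma(-1)^{\abs\Gamma}f_\pi(\Gamma)=0.
\end{equation}
We now estimate this sum directly.

We claim that $f_\pi=1$ on every path with an end in $\{1,2\}$. If the neighbor of that end is $3$ or $4$, then \eqref{eq:embed} applies. Otherwise the path begins with $1$ and $2$ in some order and finishes with $3$ and $4$ in some order. In this case \eqref{eq:embed} applies to the path read forwards if $a\leq0.36\,n$, and to the path read backwards if $a>0.36\,n$. This proves the claim.

Every $4$-cycle contains such a path, and $f_\pi=1$ on graphs with a dominating vertex because $f$ is reduced. By Example \ref{ex:four}, the only connected graphs on which $f_\pi$ can vanish are the two paths $3,1,2,4$ and $3,2,1,4$. If it vanishes on $z$ of them, then the connected graphs contribute $-6+z$ to \eqref{eq:foursum}.

It remains to consider disconnected graphs. If one of the vertices $1$, $2$, $3$ is isolated in $\Gamma$, then $f_\pi(\Gamma)=0$ by Lemma \ref{lem:primecut}. The other disconnected graphs are of two kinds.
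\begin{itemize}
\item There are three perfect matchings. The two paths above contain different perfect matchings, so $f_\pi$ vanishes on at least $z$ matchings. The contribution of the matchings is thus at most $3-z$.
\item There are four graphs in which $4$ is isolated and $\{1,2,3\}$ is connected, namely three with two edges and the triangle containing them. If $f_\pi=1$ on any of these, then $f_\pi=1$ on the triangle. Their contribution is thus at most $3-1=2$.
\end{itemize}
The sum in \eqref{eq:foursum} is therefore at most $(-6+z)+(3-z)+2=-1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:cographs}
Let $f$ be economical, and let $\pi$ be a partition such that, whenever its blocks are divided into two non-empty groups, one group has total size between $0.19\,n$ and $0.41\,n$. Then $f_\pi(\Gamma)=0$ if $\Gamma$ is disconnected, and $f_\pi(\Gamma)=1$ if $\overline\Gamma$ is disconnected.
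\end{corollary}

\begin{proof}
In the first case $\pi^*\Gamma$ is contained in a graph $K_A\cup K_{V\setminus A}$ as in Proposition \ref{prop:cuts}, and in the second case it contains such a graph $K_{A,V\setminus A}$.
\end{proof}

\section{Paths}\label{sec:paths}

We now turn to the connected graphs on four vertices. The block sizes used in this section and the next are the following.

\begin{notation}\label{not:pb}
Let $p$ be a prime with $n/5<p\leq0.202\,n$, and put $b=n-4p$, so that $0.192\,n\leq b<p$.
\end{notation}

Each of the numbers $b$, $p$, $p+b$, and $2p$ lies between $0.19\,n$ and $0.41\,n$. Hence Corollary \ref{cor:cographs} applies to partitions with block sizes $(p+b,p,p,p)$ or $(p,p,p,p,b)$. These partitions are also admissible, with $\ell=p$. Since $9b^2<0.36\,n^2$, any reduced property with $D(f)<9b^2$ is economical.

\begin{proposition}\label{prop:path}
If $f$ is reduced and $D(f)<9b^2$, then
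\[ f\bigl(L(p+b,p,p,p)\bigr)=0\qquad\text{and}\qquad f\bigl(L(2p,b,p,p)\bigr)=0. \]
\end{proposition}

\begin{proof}
Let $\rho\colon V\onto\mathbf 4$ have block sizes $(p+b,p,p,p)$. The complete graph on $\mathbf 4$ has weight $3p^2+3p(p+b)>9b^2$, so Proposition \ref{prop:quotient} gives $\sum_\Gamma(-1)^{\abs\Gamma}f_\rho(\Gamma)=0$. By Corollary \ref{cor:cographs} and Example \ref{ex:four}, the function $f_\rho$ vanishes on disconnected graphs and equals $1$ on all connected graphs other than paths. Comparing with \eqref{eq:six}, we see that $f_\rho$ vanishes on exactly six of the twelve paths.

The six paths having the large block at an end all blow up to copies of $L(p+b,p,p,p)$, and the other six all blow up to copies of $L(p,p+b,p,p)$. By \eqref{eq:move}, the first of these graphs is contained in the second. If $f$ held on the first, then $f_\rho$ would vanish on no path at all. Hence $f(L(p+b,p,p,p))=0$.

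The second claim follows from the first, by \eqref{eq:move} with $t=p-b$.
\end{proof}

\section{Partitions with five blocks}\label{sec:five}

Fix a partition $\pi\colon V\onto\mathbf 5$ with block sizes $(p,p,p,p,b)$, so that the small block corresponds to the vertex $5$. We use Proposition \ref{prop:path} to control $f_\pi$ on graphs with four edges, and duality to control it on graphs with six edges.

\begin{lemma}\label{lem:trees}
Suppose that $f$ is reduced and $D(f)<9b^2$. Then $f_\pi=1$ on at most $29$ graphs with four edges, and $f_\pi=0$ on at most $29$ graphs with six edges.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:cographs}, a graph with four edges on which $f_\pi=1$ is connected, and hence is a tree. The $125$ trees on $\mathbf 5$ consist of $5$ stars, $60$ paths, and $60$ \emph{forks}. We write paths and forks, respectively, as
\[ \{v_1v_2,\ v_2v_3,\ v_3v_4,\ v_4v_5\}\qquad\text{and}\qquad\{v_1v_3,\ v_2v_3,\ v_3v_4,\ v_4v_5\}. \]
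In either case, merging the blocks $X_{v_1}$ and $X_{v_2}$ shows that the blow-up is contained in
\[ L(x_{v_1}+x_{v_2},\,x_{v_3},\,x_{v_4},\,x_{v_5}). \]
This graph is $L(p+b,p,p,p)$ if $5\in\{v_1,v_2\}$, and is $L(2p,b,p,p)$ if $v_3=5$. By Proposition \ref{prop:path}, the function $f_\pi$ therefore vanishes on the tree whenever $5\in\{v_1,v_2,v_3\}$.

Every path satisfies this condition, after reversing it if necessary. The forks that do not satisfy it are the $12$ with $v_4=5$ and the $12$ with $v_5=5$. Together with the stars, this leaves at most $29$ trees, proving the first claim. The second follows from the first, applied to $f^*$, and \eqref{eq:dual}.
\end{proof}

We know little about $f_\pi$ on graphs with five edges. We therefore combine the identities of Proposition \ref{prop:quotient} in such a way that these graphs drop out.

\begin{proposition}\label{prop:reducedbound}
Every reduced monotone property $f$ satisfies $D(f)\geq9b^2$.
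\end{proposition}

\begin{proof}
Suppose that $D(f)<9b^2$. For each of the ten pairs $e$ in $\mathbf 5$, the graph $R$ formed by the other nine pairs has weight at least $9b^2$. Applying Proposition \ref{prop:quotient} with $\Gamma_0=\varnothing$ and with $\Gamma_0=\{e\}$, we obtain
\[ \sum_{\Gamma\not\ni e}(-1)^{\abs\Gamma}f_\pi(\Gamma)=0\qquad\text{and}\qquad\sum_{\Gamma\ni e}(-1)^{\abs\Gamma}f_\pi(\Gamma)=0. \]
Subtract the second identity from the first, and sum over $e$. A graph with $m$ edges is then counted with coefficient $(-1)^m(10-2m)$. Writing $N_m$ for the number of graphs with $m$ edges on which $f_\pi=1$, we find that
\begin{equation}\label{eq:weighted}
\sum_{m=0}^{10}(-1)^m(5-m)N_m=0.
\end{equation}

A graph on $\mathbf 5$ with at most three edges is disconnected. By Corollary \ref{cor:cographs}, we thus have $N_m=0$ for $m\leq3$ and $N_m=\binom{10}m$ for $m\geq7$. The terms of \eqref{eq:weighted} with $m\geq7$ add up to
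\[ 2\cdot120-3\cdot45+4\cdot10-5\cdot1=140, \]
and the term with $m=5$ is zero. Finally, Lemma \ref{lem:trees} gives $N_4\leq29$ and $N_6\geq\binom{10}6-29=181$. Hence
\[ 0=140+N_4-N_6\leq140+29-181=-12, \]
which is a contradiction.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Every non-trivial monotone property $f$ of graphs on $n$ vertices satisfies $D(f)\geq\frac9{25}n^2-O(n^{1.525})$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:BHP}, there is a prime $q$ with $n-n^{0.525}\leq q\leq n$. Apply Lemma \ref{lem:reduce} repeatedly, stopping as soon as the property is reduced or the number of vertices is $q$. We obtain a non-trivial monotone property $f'$ on $m$ vertices, with $q\leq m\leq n$ and $D(f')\leq D(f)$.

If $m=q$, then $D(f')=\binom q2$ by Theorem \ref{thm:KSS}(b), which is more than we need. Otherwise $f'$ is reduced. By Theorem \ref{thm:BHP} again, there is a prime $p$ with $m/5<p\leq m/5+m^{0.525}$. This prime satisfies the condition of Notation \ref{not:pb} for $m$ vertices, so Proposition \ref{prop:reducedbound} gives
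\[ D(f)\geq D(f')\geq9(m-4p)^2\geq9\Bigl(\frac m5-4m^{0.525}\Bigr)^2=\frac9{25}\,n^2-O(n^{1.525}).\qedhere \]
\end{proof}

\begin{remark}
The constant $9/25$ arises twice. Asymptotically, it is both the weight of the complete graph in Proposition \ref{prop:path} and the weight of the graphs with nine edges in Proposition \ref{prop:reducedbound}. Since the complete graph on four blocks never has weight greater than $3n^2/8$, any bound beyond $3/8$ would require replacements for both Proposition \ref{prop:cuts} and Proposition \ref{prop:path}.
\end{remark}

\appendix

\section{A choice of block sizes}\label{app:sizes}

Here we construct the partition used in the proof of Proposition \ref{prop:cuts}. We need the prime number theorem for progressions with a fixed modulus, and the Brun--Titchmarsh inequality \cite[Theorem 2]{MV}. The latter states that an interval of positive reals of length $h>r$ contains at most $2h/(\varphi(r)\log(h/r))$ primes in any given invertible residue class modulo $r$.

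\begin{lemma}\label{lem:sieve}
Let $\alpha_1=\alpha_2=0.185$ and $\alpha_3=\alpha_4=0.315$. For all sufficiently large $n$, there are integers $x_1,\dots,x_4$ with sum $n$ such that
\begin{enumerate}[(a)]
\item $\abs{x_i-\alpha_in}\leq n/1000$ for all $i$;
\item $n-x_1$, $n-x_2$, and $n-x_3$ are prime; and
\item no odd prime divides two of the $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=1/3000$. Let $y$ be a large constant, to be chosen below, and let $W$ be the product of the odd primes up to $y$. By the Chinese remainder theorem, there is an integer $t$ such that both $t$ and $n-t$ are coprime to $W$. For $i=1,2,3$, put
\[ S_i=\{x\in[\alpha_in,(\alpha_i+\delta)n]\ :\ x\equiv t \pmod W,\ \ n-x\text{ is prime}\}. \]
By the prime number theorem for progressions, $\abs{S_i}=(1+o(1))M$ as $n\to\infty$, where
\[ M=\frac{\delta n}{\varphi(W)\log n}. \]
Given a triple in $S_1\times S_2\times S_3$, define $x_4=n-x_1-x_2-x_3$. Then (a) and (b) hold. No odd prime $\ell\leq y$ divides $x_1$, $x_2$, or $x_3$, so (c) can only fail at a prime $\ell$ with $y<\ell\leq n$.

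Suppose first that $y<\ell\leq\sqrt n$. For large $n$ we have $\log(\delta n/(W\ell))\geq\frac25\log n$. The Brun--Titchmarsh inequality with modulus $W\ell$ then shows that each residue class modulo $\ell$ contains at most $5M/(\ell-1)\leq10M/\ell$ elements of $S_i$. Here the class in which $\ell$ divides $n-x$ contains no elements, since $n-x$ is a prime larger than $\ell$. If instead $\sqrt n<\ell\leq n$, then each class trivially contains at most $2n/\ell$ elements.

Now fix one of the six pairs of indices, and suppose that $\ell$ divides the corresponding two numbers. Once we know one of $x_1,x_2,x_3$ whose index is not in the pair, the other two are determined modulo $\ell$. For large $n$, the number of triples violating (c) is therefore at most
\[ 6\cdot2M\Bigl(\sum_{\ell>y}\frac{100M^2}{\ell^2}+\sum_{\ell>\sqrt n}\frac{4n^2}{\ell^2}\Bigr)\leq\frac{1200M^3}{y}+O(Mn^{3/2}). \]
Taking $y=10^4$, this is less than $M^3/2$ for large $n$. Since there are $(1+o(1))M^3$ triples in all, some triple satisfies (c).
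\end{proof}

\begin{thebibliography}{BBCCS23}

\bibitem[BBKN10]{BBKN}
L.~Babai, A.~Banerjee, R.~Kulkarni, and V.~Naik.
Evasiveness and the distribution of prime numbers.
In \emph{Proceedings of STACS 2010}, pages 71--82, 2010.

\bibitem[BHP01]{BHP}
R.~C. Baker, G.~Harman, and J.~Pintz.
The difference between consecutive primes, II.
\emph{Proc. London Math. Soc.}, 83:532--562, 2001.

\bibitem[BBCCS23]{BBCCS}
J.~E. Bergner, P.~Bonventre, M.~E. Calle, D.~Chan, and M.~Sarazola.
Equivariant trees and partition complexes.
arXiv:2302.08949, 2023.

\bibitem[BEL74]{BBL}
M.~R. Best, P.~van Emde Boas, and H.~W. Lenstra, Jr.
A sharpened version of the Aanderaa--Rosenberg conjecture.
Report ZW 30/74, Mathematisch Centrum, Amsterdam, 1974.

\bibitem[CKS01]{CKS}
A.~Chakrabarti, S.~Khot, and Y.~Shi.
Evasiveness of subgraph containment and related properties.
\emph{SIAM J. Comput.}, 31:866--875, 2001.

\bibitem[KSS84]{KSS}
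J.~Kahn, M.~Saks, and D.~Sturtevant.
A topological approach to evasiveness.
\emph{Combinatorica}, 4:297--306, 1984.

\bibitem[KK80]{KK}
D.~J. Kleitman and D.~J. Kwiatkowski.
Further results on the Aanderaa--Rosenberg conjecture.
\emph{J. Combin. Theory Ser. B}, 28:85--95, 1980.

\bibitem[KT10]{KT}
T.~Korneffel and E.~Triesch.
An asymptotic bound for the complexity of monotone graph properties.
\emph{Combinatorica}, 30:735--743, 2010.

\bibitem[MV73]{MV}
H.~L. Montgomery and R.~C. Vaughan.
The large sieve.
\emph{Mathematika}, 20:119--134, 1973.

\bibitem[Oli75]{Oliver}
R.~Oliver.
Fixed-point sets of group actions on finite acyclic complexes.
\emph{Comment. Math. Helv.}, 50:155--177, 1975.

\bibitem[RV76]{RV}
R.~L. Rivest and J.~Vuillemin.
On recognizing graph properties from adjacency matrices.
\emph{Theoret. Comput. Sci.}, 3:371--384, 1976.

\bibitem[Ros73]{Rosenberg}
A.~L. Rosenberg.
On the time required to recognize properties of graphs: a problem.
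\emph{SIGACT News}, 5(4):15--16, 1973.

\bibitem[ST13]{ST}
R.~Scheidweiler and E.~Triesch.
A lower bound for the complexity of monotone graph properties.
\emph{SIAM J. Discrete Math.}, 27:257--265, 2013.

\bibitem[Sun26]{Sun}
X.~Sun.
An $\Omega(n^{3/2})$ randomized query lower bound for monotone graph properties.
arXiv:2612.06110, 2026.

\end{thebibliography}

\end{document}
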